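\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Obstructions to $\Q$-smoothing Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $\Q$-smoothing conjecture of Alt{\i}nok, Brown and Reid does not extend to Fano threefolds with isolated log terminal singularities, even when every point that is not a quotient singularity is terminal. We construct infinitely many Fano threefolds of Picard number one, each with two cyclic quotient points and one point of type $A_{1,2}/4$, on which the last point survives every small deformation. We also prove a vanishing theorem for the obstruction. It confines a terminal counterexample to three baskets or to threefolds containing a non-normal surface of a specific kind. The terminal conjecture itself remains open.
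\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Positivity of the anticanonical class often allows deformations of singularities to be realized globally. A log del Pezzo surface has no local-to-global obstructions \cite{HP}, and a Fano threefold with Gorenstein terminal singularities is smoothable \cite{Namikawa}; see \cite{Tenie} for recent results in higher dimension. In contrast, obstructions occur for nodal Calabi-Yau threefolds \cite{Friedman, NS} and for Fano threefolds that are singular along a curve \cite{Petracci}.

A terminal threefold singularity of index greater than one is not smoothable, but it has a {\em $\Q$-smoothing}: a deformation over a disc whose other fibers have only quotient singularities \cite{Reid}. Alt{\i}nok, Brown and Reid \cite[4.8.3]{ABR} conjectured that every {\em $\Q$-Fano threefold}, meaning a projective threefold with terminal singularities and ample anticanonical class, has a global $\Q$-smoothing. This would reduce the classification of such threefolds, up to deformation, to that of orbifolds. After the work of Namikawa \cite{Namikawa} and Minagawa \cite{Minagawa}, Sano \cite{Sano1, Sano2} proved that every $\Q$-Fano threefold deforms to one whose singularities are quotient singularities or copies of the single germ
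$$A_{1,2}/4:\qquad \{xu+y^2+z^3=0\}\big/\tfrac14(1,1,3,2),$$
where the coordinates are ordered as $(x,u,y,z)$. He also proved the conjecture when $|-K_X|$ has a member with isolated singularities \cite[Theorem 1.3]{Sano3}. The general case is still open; see e.g. \cite[Conjecture 2.21]{HS}.

These proofs rest on a coboundary map going back to Namikawa and Steenbrink \cite{NS}, and this map vanishes for $A_{1,2}/4$. That leaves two possibilities: either the exception is a defect of the method, or this singularity can really be trapped on a Fano threefold. Sano expected that $H^2(X,\Theta_X)$ can be nonzero in its presence \cite[\S 3]{Sano2}, but to our knowledge no example was known in which its $\Q$-smoothing is obstructed.

In this paper we show that the exception is real as soon as the remaining quotient singularities are not required to be terminal. We then determine where the obstruction can come from. We do not settle the conjecture in the terminal case.

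\subsection{Main results}
We begin with the examples.

\begin{theorem}\label{thm:example}
For $m\geq 1$ put $\kappa=16m+1$ and $\beta=18m+1$. Let
$$X_m=\{xu+y^2+z^3=0,\ \ uy+a^{\beta}+b^2+x^{8\beta}=0\}\subset \PP(1,6\kappa-1,3\kappa,2\kappa,8,4\beta),$$
with coordinates $(x,u,y,z,a,b)$. Then $X_m$ is a log terminal Fano threefold with class group $\Z$ and exactly three singular points. Two of them are cyclic quotient singularities and the third is of type $A_{1,2}/4$. Every small deformation of $X_m$ has a point of type $A_{1,2}/4$. In particular, $X_m$ has no $\Q$-smoothing.
\end{theorem}

We add three comments.
\begin{itemize}
\item The first member is $X_{102,152}\subset\PP(1,101,51,34,8,76)$. Its quotient points are $\frac1{17}(1,8,8)$ and $\frac1{101}(1,24,26)$, which are not terminal.
\item The degree $(-K_{X_m})^3=(8m+9)^3/\big(4(16m+1)(96m+5)\big)$ tends to infinity, so no lower bound on the degree restores $\Q$-smoothability.
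\item The same mechanism gives a terminal $\Q$-Fano threefold with two points of type $A_{1,2}/4$ and $H^2(X,\Theta_X)\neq0$, as Sano expected (Proposition \ref{prop:terminal}). That example also has two Gorenstein singular points, and we do not claim that it violates the conjecture.
\end{itemize}

The surface $\{x=0\}\subset X_m$ has a curve of cusps through the trapped point. Our second result says that such a surface must be present whenever $-K_X$ is sufficiently positive at that point.

Call $X$ {\em admissible} if it is a projective threefold with $-K_X$ ample whose singularities are isolated cyclic quotient singularities or of type $A_{1,2}/4$. Call a point $p$ of type $A_{1,2}/4$ {\em persistent} if every first order deformation of $X$ is trivial near $p$. For an effective $\Q$-divisor $\Delta$, let $w_p(\Delta)$ be the multiplicity of its pull-back to $\{xu+y^2+z^3=0\}$ for the weights $(3,3,3,2)$.

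\begin{theorem}\label{thm:main}
Let $p$ be a persistent point of an admissible threefold $X$. Then one of the following holds.
\begin{enumerate}
\item Every effective $\Q$-divisor $\Delta\sim_\Q-K_X$ has $w_p(\Delta)\leq1$.
\item There are effective $\Q$-divisors $\Delta\sim_\Q-K_X$ with $w_p(\Delta)>1$, and their supports all contain a common reduced surface which fails to have normal crossings along a curve through $p$.
\end{enumerate}
\end{theorem}

So $p$ can be deformed to first order once there is a single $\Delta$ with $w_p(\Delta)>1$ whose support has normal crossings on a punctured neighborhood of $p$. Both conditions are sharp (Remark \ref{rem:sharp}).

The proof goes as follows. By duality, a persistent point gives a class $\eta$ in $H^1(\Omega^1\otimes\omega)$ of the smooth locus, which has a pole of weight one at $p$. This pole is why the usual vanishing theorem misses $\eta$. We absorb it in the multiplicity of $\Delta$ and apply Akizuki-Nakano vanishing for $\Q$-divisors \cite{AMPW, EV}. It follows that $\eta$ becomes zero once logarithmic poles along the fixed surface are allowed, and a local computation shows that a normal crossing surface cannot achieve this.

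In the terminal case, Riemann-Roch almost rules out the first alternative.

\begin{corollary}\label{cor:terminal}
Let $X$ be a $\Q$-Fano threefold without a $\Q$-smoothing. Then either a small deformation of $X$ is admissible and has a persistent point as in Theorem \ref{thm:main}(2), or $h^0(-kK_X)=0$ for $k=1,2,3$ and the basket of $X$ is one of the following:
\begin{equation}\label{eqn:baskets}
\begin{array}{ll}
\{2\times(1,2),\ 3\times(2,5),\ (1,3),\ (1,4)\}, & (-K_X)^3=1/60,\\
\{5\times(1,2),\ 2\times(1,3),\ (2,7),\ (1,4)\}, & (-K_X)^3=1/84,\\
\{5\times(1,2),\ (1,3),\ (3,10),\ (1,4)\}, & (-K_X)^3=1/60.
\end{array}
\end{equation}
\end{corollary}

\subsection{Outline of the paper}
In \S\ref{sec:local} we make two computations on the germ $A_{1,2}/4$. In \S\ref{sec:obstruction} we construct the obstruction class and prove Theorem \ref{thm:main}. The applications are in \S\ref{sec:applications}: Corollary \ref{cor:terminal} is proved in \S\ref{sec:baskets}, deformations of weighted complete intersections are treated in \S\ref{sec:wci}, and Theorem \ref{thm:example} is proved in \S\ref{sec:examples}.

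\section*{Notation Summary}

\begin{notation}
We work over $\C$, in the analytic topology. For a Cohen-Macaulay threefold $X$ with isolated singularities, $X^\circ$ is the smooth locus, $\Theta_X$ is the tangent sheaf and $T^1_X$ is the space of first order deformations. Following Schlessinger \cite{Schlessinger} (see also \cite[\S2]{Sano2}) we identify $T^1_X=H^1(X^\circ,\Theta_X)$. Likewise, the space of first order deformations of a germ $(X,q)$ is $T^1_q=H^2_q(\Theta_X)$. There is an exact sequence
\begin{equation}\label{eqn:local_global}
T^1_X\rightarrow\bigoplus_qT^1_q\rightarrow H^2(X,\Theta_X).
\end{equation}
\end{notation}

\begin{notation}
Let $f=xu+y^2+z^3$ and $W=\{f=0\}\subset\C^4$. We give $(x,u,y,z)$ the {\em weights} $(3,3,3,2)$ and the $\mu_4$-{\em characters} $(1,1,3,2)$. For a germ $g$ on $W$, $\wt(g)$ is the lowest weight in its homogeneous expansion. The generator $\omega_0=\mathrm{Res}\,(dx\wedge du\wedge dy\wedge dz/f)$ of $\omega_W$ has weight $5$ and character $1$. We write $U$ for a small Stein neighborhood of the singular point $p$ of $W/\mu_4$, and $V\subset W$ for its preimage.
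\end{notation}

\section{Local algebra for the singularity $A_{1,2}/4$}\label{sec:local}

We recall some facts from \cite{Reid, Sano2}. The space $T^1_p$ is one-dimensional. It is spanned by the class $c$ of the family $\{f+tz=0\}/\mu_4$, which is semiuniversal. For $t\neq0$ the hypersurface $\{f+tz=0\}$ is smooth, and its quotient has one point $\frac14(1,1,3)$ and one point $\frac12(1,1,1)$. We also use the standard fact that $K[[x,u,y,z]]/(f)$ is factorial for any field $K\supset\C$, since $y^2+z^3$ is irreducible in $K[[y,z]]$. In particular $(W,0)$ is factorial, and admissible threefolds are $\Q$-factorial.

\begin{lemma}\label{lem:weight}
Every holomorphic $1$-form on $V^\circ$ extends to a K\"ahler differential on $V$. The space $H^1(U^\circ,\Omega^1\otimes\omega)$ is spanned by a single class $\alpha\otimes\omega_0$, where $\alpha\in H^1(W^\circ,\Omega^1)$ is algebraic and homogeneous of weight $-1$.
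\end{lemma}

\begin{proof}
Consider the exact sequence $0\to\cO_W\,df\to\cO_W^{\oplus4}\to\Omega^1_W\to0$. Since $\cO_W$ has depth $3$ at the origin, $\Omega^1_W$ has depth at least $2$, which gives the first claim.

The same sequence identifies $H^1(V^\circ,\Omega^1)=H^2_0(\Omega^1_W)$ with the submodule of $H^3_0(\cO_W)\,df$ annihilated by the Jacobian ideal $J=(x,u,y,z^2)$. By local duality this is $(\omega_W/J\omega_W)^*\,df$, in both the algebraic and the analytic setting. The basis $\omega_0,z\omega_0$ of $\omega_W/J\omega_W$ has weights $5,7$ and characters $1,3$, while $df$ has weight $6$ and character $2$. So $H^1(V^\circ,\Omega^1)$ has a basis of weights $1,-1$ and characters $1,-1$. Only the second vector becomes invariant after tensoring with $\omega_0$.
\end{proof}

\begin{lemma}\label{lem:log}
Let $S\subset U$ be a reduced divisor, possibly empty, which has normal crossings on $U^\circ$. If $\eta\in H^1(U^\circ,\Omega^1\otimes\omega)$ maps to zero in $H^1(U^\circ,\Omega^1(\log S)\otimes\omega)$, then $\eta\cup c=0$ in $H^2(U^\circ,\omega)$.
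\end{lemma}

\begin{proof}
Pull-back along the finite \'etale map $V^\circ\to U^\circ$ is injective on cohomology. So we work on $V$, and keep the letter $S$ for the preimage of $S$. Using $\omega_0$, we regard $\eta$ and $c$ as classes in $H^1(V^\circ,\Omega^1)$ and $H^1(V^\circ,\Omega^2)$. We must show that $\eta\wedge c=0$.

Let $\nu:S^\nu\to S\cap V^\circ$ be the normalization, which is smooth. We claim that $\nu^*c=0$ in $H^1(S^\nu,\Omega^2)$. Take an equivariant resolution $\widetilde V\to V$ which is an isomorphism over $V^\circ$ and has simple normal crossing exceptional divisor $F$. Sano's theorem \cite[Theorem 1.2]{Sano2} states that $c$ is killed by the coboundary map to $H^2_F(\widetilde V,\Omega^2(\log F)(-F))$. As $\Omega^2(\log F)(-F)\subset\Omega^2$, the class $c$ extends to $H^1(\widetilde V,\Omega^2)$. Let $\widetilde S$ be a resolution of the strict transform of $S$ which contains $S^\nu$ as an open subset. Then $\nu^*c$ extends to $H^1(\widetilde S,\Omega^2_{\widetilde S})$. This group vanishes by the Grauert-Riemenschneider theorem, because $S$ is Stein. The claim follows.

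Now consider the residue sequences on $V^\circ$:
\begin{gather*}
0\to\Omega^1\to\Omega^1(\log S)\to\nu_*\cO_{S^\nu}\to0,\\
0\to\Omega^3\to\Omega^1(\log S)\wedge\Omega^2\to\nu_*\Omega^2_{S^\nu}\to0.
\end{gather*}
Call their coboundary maps $\delta$ and $\delta'$. Wedge product with $\Omega^2$ maps the first sequence to the second. By assumption $\eta=\delta(\rho)$ for a function $\rho$ on $S^\nu$, and so $\eta\wedge c=\pm\delta'(\rho\,\nu^*c)=0$.
\end{proof}

\section{Construction and vanishing of the obstruction class}\label{sec:obstruction}

Throughout this section $X$ is admissible, $p\in X$ is a point of type $A_{1,2}/4$, and $U$ is a neighborhood of $p$. We put $\cF=\mathcal{H}om(\Theta_X,\omega_X)$. This is the reflexive sheaf extending $\Omega^1\otimes\omega$ from $X^\circ$.

\subsection{The obstruction class}
Passing to the dual of \eqref{eqn:local_global} is a standard device; compare \cite{Friedman}.

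\begin{lemma}\label{lem:duality}
If $p$ is persistent, there is a class $\eta\in H^1(X\setminus\{p\},\cF)$ with $\eta|_{U^\circ}\cup c\neq0$ in $H^2(U^\circ,\omega)$.
\end{lemma}

\begin{proof}
The projection $\bigoplus_qT^1_q\to T^1_p\cong\C$ kills the image of $T^1_X$. By \eqref{eqn:local_global}, it is induced by a linear form on $H^2(X,\Theta_X)$. By Serre duality, this form is given by the Yoneda product with some $e\in\mathrm{Ext}^1(\Theta_X,\omega_X)$.

At a singular point $q$, local duality identifies the germ of $e$ in $\mathcal{E}xt^1(\Theta_X,\omega_X)_q$ with the induced form on $H^2_q(\Theta_X)$. This germ is therefore zero for $q\neq p$. Hence the restriction of $e$ to $X\setminus\{p\}$ comes from a class $\eta\in H^1(X\setminus\{p\},\cF)$. The Yoneda product of $e$ with $c$ in $H^3_p(\omega_X)=H^2(U^\circ,\omega)$ is $\pm\eta\cup c$. It is nonzero because the form does not vanish on $c$.
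\end{proof}

\subsection{Choice of a resolution}
Assume from now on that some effective $\Delta\sim_\Q-K_X$ has $w_p(\Delta)>1$. Let $S$ be the union, possibly empty, of the prime divisors which lie in the support of every such $\Delta$.

Let $\mathfrak b\subset\cO_X$ be the ideal sheaf cosupported at $p$ and generated there by $x^4,u^4,y^4,z^6$. These four functions are invariant and have weight $12$. Suppose that $\pi:Y\to X$ is a resolution with $\mathfrak b\cO_Y=\cO_Y(-E)$ for a divisor $E$. Let $G$ be a component of $E$, and put $\mu=\ord_G(E)/12$. Extend $\ord_G$ to a $\Q$-valued valuation on the cover $V$. Then
\begin{equation}\label{eqn:orders}
\ord_Gx,\ \ord_Gu,\ \ord_Gy\geq3\mu,\qquad \ord_Gz\geq2\mu.
\end{equation}
Consequently $\ord_G(g)\geq\wt(g)\,\mu$ for every germ $g$ on $V$.

\begin{lemma}\label{lem:resolution}
There are a projective resolution $\pi:Y\to X$ and an effective $\Q$-divisor $N$ on $Y$ such that:
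\begin{enumerate}
\item the exceptional locus and the strict transform of $S$ form a simple normal crossing divisor $D$, which contains the support of $N$;
\item $-\pi^*K_X-N$ is ample;
\item $\mathfrak b\cO_Y=\cO_Y(-E)$ for a divisor $E$, and $N\geq E/12$;
\item the components of $S$ through $p$ have coefficient less than $1$ in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $kK_X$ Cartier, let $\Lambda\subset|-kK_X|$ be the linear system of divisors with $w_p\geq k+1$. Fix one divisor $\Delta$ as above. Each of its finitely many components outside $S$ is avoided by another such divisor. So for $k$ sufficiently divisible, $\Lambda$ is nonempty and its fixed part is supported on $S$.

Choose a log resolution $\pi$ of $S$, $\mathfrak b$ and $\Lambda$, and write $\pi^*\Lambda=M+Z$ with $M$ free and $Z$ fixed. Let $s$ be the largest coefficient in $Z/k$ of a component of $S$ through $p$, and set $s=0$ if there is none. We choose $0<\theta<1$ such that $\theta s<1$ and $\theta Z/k\geq E/12$, as follows.

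If $s<1$, take $\theta=k/(k+1)$. This works because the local equation of each member of $\Lambda$ has weight at least $k+1$. If $s\geq1$, take $\theta=1/(2s)$. In this case the local equation of each member is divisible by $g^{ks}$, where $g$ defines the preimage in $V$ of a component of $S$ through $p$. Since $\wt(g)\geq2$, that equation has weight at least $2ks$, as required.

As $X$ is $\Q$-factorial, there is an effective exceptional divisor $E'$ such that $-E'$ is $\pi$-ample \cite[Lemma 2.62]{KM}. Put $N=\theta Z/k+\epsilon E'$. Then
$$-\pi^*K_X-N\sim_\Q\tfrac\theta kM+\big((1-\theta)\pi^*(-K_X)-\epsilon E'\big),$$
which is ample for small rational $\epsilon>0$.
\end{proof}

\subsection{Extension over the exceptional divisor}
We use the following form of Akizuki-Nakano vanishing, due to Arapura, Matsuki, Patel and W{\l}odarczyk \cite{AMPW}; compare \cite[\S6]{EV}. Let $Y$ be a projective manifold, $D$ a simple normal crossing divisor, and $A$ an ample $\Q$-divisor whose fractional part is supported on $D$. Then
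$$H^i\big(Y,\Omega^j_Y(\log D)(-\lceil A\rceil)\big)=0\qquad\text{for }i+j<\dim Y.$$
Taking $A=-\pi^*K_X-N$, we obtain
\begin{equation}\label{eqn:vanishing}
H^1(Y,\cG)=0,\qquad\text{where }\cG:=\Omega^1_Y(\log D)\big(\lfloor\pi^*K_X+N\rfloor\big).
\end{equation}

We regard $\cG$ as a sheaf of meromorphic sections of $\Omega^1\otimes\omega$. It is locally free, so membership can be tested at the general point of each prime divisor. Locally $X$ is a cyclic quotient of $\C^3$ or of $W$, and a meromorphic section has the form $\gamma\otimes\omega'$. Here $\omega'$ is a semi-invariant generator of the canonical sheaf of the cover, and $\gamma$ is a meromorphic $1$-form on the cover. A power of $\omega'$ generates the corresponding multiple of $\pi^*K_X$. Moreover, at the general point of a component $G$ of $D$, a logarithmic frame pulls back to a logarithmic frame under a ramified cover. This gives the following test:
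\begin{itemize}
\item[$(*)$] $\gamma\otimes\omega'$ lies in $\cG$ along $G$ if and only if the coefficients of $\gamma$ in a logarithmic frame have order at least $-\ord_G(N)$.
\end{itemize}

\begin{lemma}\label{lem:extension}
We have $\cF\subset\pi_*\cG$. The image in $H^1(\pi^{-1}(U^\circ),\cG)$ of any class in $H^1(U^\circ,\cF)$ extends to $\pi^{-1}(U)$.
\end{lemma}

\begin{proof}
If $\gamma\otimes\omega'$ is a local section of $\cF$, then $\gamma$ is a K\"ahler differential on the cover, by Hartogs' theorem or Lemma \ref{lem:weight}. Its pull-back is regular, so $(*)$ holds. This proves the first claim.

For the second, it suffices to treat the class $\alpha\otimes\omega_0$ of Lemma \ref{lem:weight}. Write $(\xi_1,\dots,\xi_4)=(x,u,y,z)$, and represent $\alpha$ by an algebraic \v{C}ech cocycle $(\alpha_{ij})$ for the affine cover $\{\xi_i\neq0\}$ of $W^\circ$. We may take $\alpha_{ij}$ of weight $-1$ and character $-1$. It is then a linear combination of forms $\xi^I\,d\xi_l/\xi_l$, where $\xi^I$ is a Laurent monomial of weight $-1$ in which only $\xi_i$ and $\xi_j$ can have negative exponents.

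Let $Y_i\subset\pi^{-1}(U)$ be the open set on which the $i$-th generator of $\mathfrak b$ generates $\mathfrak b\cO_Y$. These sets cover $\pi^{-1}(U)$, and $Y_i\setminus E$ is the preimage of $\{\xi_i\neq0\}$. By the first claim, $\alpha_{ij}\otimes\omega_0$ is a section of $\cG$ on $(Y_i\cap Y_j)\setminus E$.

Let $G$ be a component of $E$ which meets $Y_i\cap Y_j$. Then \eqref{eqn:orders} is an equality for $\xi_i$ and $\xi_j$. Hence
$$\ord_G(\xi^I)\geq-\mu\geq-\ord_G(N)$$
by Lemma \ref{lem:resolution}(3). Since $d\xi_l/\xi_l$ is logarithmic, $(*)$ holds. So $(\alpha_{ij}\otimes\omega_0)$ is a cocycle with values in $\cG$ for the cover $\{Y_i\}$, and it gives the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $p$ is persistent and that neither alternative holds. Then $S$ is defined, and the locus where it fails to have normal crossings contains no curve through $p$. Shrink $U$ so that $S$ has normal crossings on $U^\circ$ and $U$ meets only those components of $S$ which pass through $p$.

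Let $\eta$ be the class of Lemma \ref{lem:duality}. By Lemma \ref{lem:extension} and the Mayer-Vietoris sequence, its image in $H^1(Y\setminus E,\cG)$ extends to $Y$. This image is therefore zero by \eqref{eqn:vanishing}. The map $H^1(U^\circ,\pi_*\cG)\to H^1(\pi^{-1}(U^\circ),\cG)$ is injective, so $\eta$ maps to zero in $H^1(U^\circ,\pi_*\cG)$.

On $U^\circ$ we have $\pi_*\cG\subset\Omega^1(\log S)\otimes\omega$. Indeed, this holds in codimension one by Lemma \ref{lem:resolution}(4), and the right hand side is locally free. Lemma \ref{lem:log} now gives $\eta\cup c=0$, contradicting the choice of $\eta$.
\end{proof}

\section{$\Q$-smoothing of Fano threefolds}\label{sec:applications}

\subsection{Baskets in the terminal case}\label{sec:baskets}
Let $X$ be a $\Q$-Fano threefold, and put $P_k=h^0(-kK_X)$ and $d=(-K_X)^3$. The basket of $X$ is a collection of pairs $(b,r)$ of coprime integers with $0<b\leq r/2$, where $(b,r)$ stands for $\frac1r(1,-1,b)$ \cite{Reid}. It satisfies
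\begin{equation}\label{eqn:miyaoka}
\sum\big(r-\tfrac1r\big)\leq24
\end{equation}
by \cite{KMMT}.

We use the packing method of Chen and Chen \cite{CC}. A pair with $b>1$ is uniquely of the form $i\cdot(1,n)+j\cdot(1,n+1)$, with $i,j>0$ coprime. Replace each such pair by these $i+j$ pairs. In the resulting {\em split basket}, let $n_2$, $n_3$ and $n_+$ count the pairs $(1,n)$ with $n=2$, $n=3$ and $n\geq4$. When $P_1=0$, Reid's Riemann-Roch formula gives (see \cite[\S2]{CC})
\begin{equation}\label{eqn:rr}
\begin{gathered}
n_2=5+4P_2-P_3,\qquad n_3=4-2P_2+3P_3-P_4,\\
n_+=1-P_2-2P_3+P_4,\qquad d=4+P_2-\sum b^2/r.
\end{gathered}
\end{equation}
Let $d_0$ be the value of the last expression on the split basket. Merging $i$ copies of $(1,n)$ and $j$ copies of $(1,n+1)$ into $(b,r)$ increases this expression by $ij/(n(n+1)r)$.

\begin{lemma}\label{lem:baskets}
If $X$ has a point $p$ of type $A_{1,2}/4$ which satisfies Theorem \ref{thm:main}(1), then $P_1=P_2=P_3=0$ and the basket of $X$ appears in \eqref{eqn:baskets}.
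\end{lemma}

\begin{proof}
Near $p$, a nonzero section of $-kK_X$ is $g\,\omega_0^{-k}$ with $g$ of character $k$, and by assumption $\wt(g)\leq k$. So $P_k$ is at most the number of monomials $x^iu^jy^ez^l$ with $e\leq1$, of character $k$ and of weight at most $k$. For $k=1,2,3,4$ these sets are $\emptyset$, $\{z\}$, $\{y\}$ and $\{1,z^2\}$. For large $k$ they have $k^3/216+O(k^2)$ elements. Thus
$$P_1=0,\qquad P_2\leq1,\qquad P_3\leq1,\qquad P_4\leq2,\qquad 0<d\leq1/36.$$

The point $p$ contributes $(1,2)$ and $(1,4)$ to the basket, so $n_+\geq1$. By \eqref{eqn:rr} there are six cases. When $n_+=2$, we write $(1,n)$ for the second pair counted by $n_+$.
$$\begin{array}{c|c|c}
(P_2,P_3,P_4)&(n_2,n_3,n_+)&d_0\\\hline
(0,0,2)&(5,2,3)&\geq1/12\\
(0,1,2)&(4,5,1)&1/12\\
(1,0,1)&(9,1,1)&-1/12\\
(1,0,2)&(9,0,2)&1/4-1/n\\
(0,0,1)&(5,3,2)&1/4-1/n\\
(0,0,0)&(5,4,1)&-1/12
\end{array}$$

The first two cases contradict $d_0\leq d\leq1/36$. In the third, at most one merge is possible. It adds $i/(6(2i+3))<1/12$, so $d<0$. In the fourth and fifth cases, $d_0\leq1/36$ forces $n=4$ and $d_0=0$. In the fourth, no merge is then possible, so $d=0$.

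In the fifth case, a merge involving $(1,2)$ would add at least $1/30$, which is too much. So the spare pair $(1,4)$ is merged with one, two or three copies of $(1,3)$. Three copies violate \eqref{eqn:miyaoka}. One and two copies give the last two baskets of \eqref{eqn:baskets}.

In the sixth case, each merge combines $i\leq4$ copies of $(1,2)$ with $j\leq4$ copies of $(1,3)$. Its {\em gain} in $d$ is $ij/(6(2i+3j))$, and its {\em cost} on the left hand side of \eqref{eqn:miyaoka} is $i/2+j/3-1/(2i+3j)$. We need total gain greater than $1/12$ and total cost at most $25/12$. The merges within this cost are the following.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
(i,j)&(1,1)&(1,2)&(2,1)&(1,3)&(3,1)&(1,4)&(2,3)&(3,2)\\\hline
\text{gain}&\frac1{30}&\frac1{24}&\frac1{21}&\frac1{22}&\frac1{18}&\frac1{21}&\frac1{13}&\frac1{12}\\
\text{cost}&\frac{19}{30}&\frac{25}{24}&\frac{25}{21}&\frac{31}{22}&\frac{31}{18}&\frac{37}{21}&\frac{25}{13}&\frac{25}{12}
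\end{array}$$
One merge does not gain enough. Two merges must be $(1,1)$ together with one of the first four columns, or $(1,2)$ twice, and these gain at most $1/12$. The only larger combination is $(1,1)$ three times, which gives the first basket of \eqref{eqn:baskets}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:terminal}]
Deformations of $X$ are unobstructed \cite[Theorem 1.7]{Sano1}. Represent the Kuranishi family over a small ball $T$, so that it is versal at every point and all fibers are $\Q$-Fano threefolds. These have the same basket and the same $P_k$. The fibers with a non-quotient singularity, that is, with a singular local index one cover, form a closed analytic subset of $T$. This subset is all of $T$, since otherwise a general line through the origin would give a $\Q$-smoothing.

By \cite[Theorem 1.1]{Sano2} some fibers are admissible. Choose one, $X'$, with the fewest points of type $A_{1,2}/4$, and let $p$ be such a point. If $p$ were not persistent, the classifying map from $T$ to the deformation space of $p$ would be nonconstant. A nearby fiber would then be admissible with fewer such points. So $p$ is persistent, and we conclude by Theorem \ref{thm:main} and Lemma \ref{lem:baskets}.
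\end{proof}

\subsection{Deformations of weighted complete intersections}\label{sec:wci}
The following is well known for quasi-smooth varieties. We include the proof because ours are not quasi-smooth.

\begin{lemma}\label{lem:wci}
Let $X=\{F=G=0\}\subset\PP=\PP(w_0,\dots,w_5)$ be a threefold with affine cone $C$. Suppose that, outside a closed invariant subset $\Sigma$ of dimension at most one, $C$ is smooth and $\C^*$ acts freely. Then every first order deformation of $X$, and every small deformation of $X$, is obtained by varying $F$ and $G$.
\end{lemma}

\begin{proof}
Let $R$ be the coordinate ring of $C$, let $d_1,d_2$ be the degrees of $F,G$, and put $X'=(C\setminus\Sigma)/\C^*$. The ring $R$ is Cohen-Macaulay of dimension $4$, and $\Sigma$ has codimension at least $3$. Hence
$$H^0(X',\cO(k))=R_k,\qquad H^1(X',\cO(k))=0,\qquad H^2(X,\cO_X)=0,$$
and $T^1_X=H^1(X',\Theta)$.

By the Euler sequence, $H^1(X',\Theta_\PP|_{X'})$ injects into $H^2(X',\cO)$. The composite $H^1(X',\Theta)\to H^2(X',\cO)$ is, up to sign, the cup product with $c_1(\cO(1))$. Choose $k>0$ such that $\cO_X(k)$ is invertible. Then $k$ times this composite is the obstruction to extending $\cO(k)$ to a first order deformation of $X'$. Every such deformation comes from $X$, and $H^2(X,\cO_X)=0$, so the composite is zero.

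The normal bundle sequence now shows that the Kodaira-Spencer map $R_{d_1}\oplus R_{d_2}\to T^1_X$ is surjective. The family obtained by varying $F$ and $G$ is flat near $X$ and has smooth base. Its classifying map to the Kuranishi space is therefore a submersion.
\end{proof}

Equations of the shape $y^2+z^3$ have been a source of cusps imposing dependent conditions since Zariski's sextics. A Gorenstein Fano threefold with singular points $xu+y^2+z^3=0$ and $H^2(X,\Theta_X)\neq0$ was given by Namikawa \cite[Example 5]{Namikawa}. Here is a version with points of index four.

\begin{proposition}\label{prop:terminal}
Give $\PP(1,1,3,2,4,4)$ the coordinates $(x,u,y,z,a,b)$. Let $F=xua+y^2+z^3+x^6$, and let $G$ be general of degree $8$. Then $X=\{F=G=0\}$ is a $\Q$-Fano threefold. Its singularities are two points $p_1,p_2$ of type $A_{1,2}/4$ and two points $p_3,p_4$ isomorphic to $(W,0)$. The map $T^1_{p_1}\to H^2(X,\Theta_X)$ is injective.
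\end{proposition}

\begin{proof}
The hypersurface $\{F=0\}\subset\C^6$ is singular along the two planes $\{x=y=z=ua=0\}$. It meets the base locus of the forms of degree $8$ only at the origin. By Bertini's theorem, the cone over $X$ is smooth outside these planes. On each plane, $G$ is a general quadratic form in $(a,b)$ or in $(u^4,b)$. This gives two points $p_1,p_2$ with $u=0$, $a\neq0$, and two points $p_3,p_4$ with $a=0$, $u\neq0$.

Only $p_1$ and $p_2$ have a nontrivial stabilizer, namely $\mu_4$. Setting $a=1$ or $u=1$ and eliminating $b$ by means of $G$, we find the stated singularities. Finally, $-K_X=\cO(1)$ by adjunction.

By Lemma \ref{lem:wci}, a first order deformation of $X$ is given by equations $F+\epsilon F'$ and $G+\epsilon G'$. Its class at $p_i$ is that of $F'$ modulo the local Jacobian ideal, because $F$ does not involve $b$. Modulo $(x,y,z^2)$ we have $F'=u^2\ell_0+z\ell_1$, where $\ell_0,\ell_1$ are linear forms in $(u^4,a,b)$.

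Suppose that the classes at $p_2,p_3,p_4$ vanish. The constant terms at $p_3,p_4$ show that $\ell_0$ is a multiple of $a$. The class at each $p_i$ is then $\ell_1(p_i)z$. The images of $p_2,p_3,p_4$ in the plane with coordinates $(u^4:a:b)$ are not collinear. So $\ell_1=0$, and the class at $p_1$ vanishes too. The claim follows from \eqref{eqn:local_global}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example} -- a singularity that cannot be deformed}\label{sec:examples}
Write $X=X_m=\{F=G=0\}$, with the equations in the order given in the theorem, and let $C$ be the affine cone. The equations are homogeneous of degrees $6\kappa$ and $8\beta$, since $9\kappa-1=8\beta$. Let
$$\Gamma=\{x=u=y=z=0,\ a^\beta+b^2=0\}\subset C.$$

We first show that $C$ is smooth of dimension $4$ outside $\Gamma$. The gradients are
\begin{align*}
dF&=(u,\ x,\ 2y,\ 3z^2,\ 0,\ 0),\\
dG&=(8\beta x^{8\beta-1},\ y,\ u,\ 0,\ \beta a^{\beta-1},\ 2b).
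\end{align*}
Outside $\Gamma$ we have $dF\neq0$, so at a singular point $dG=\lambda\,dF$ for some $\lambda$. If $\lambda=0$, then $x=y=u=0$, and $F=0$ gives $z=0$. If $\lambda\neq0$, then $z=0$, $y=\lambda x$ and $u=2\lambda^2x$. In that case $0=F=3\lambda^2x^2$, so again $x=y=u=0$. Both cases lead back to $\Gamma$.

Thus $C$ is a normal complete intersection which is regular in codimension two. Its completed local ring at the generic point of $\Gamma$ is $\C(\Gamma)[[x,u,y,z]]/(f)$, which is factorial. By Grothendieck's theorem \cite[XI, 3.14]{SGA2}, a complete intersection which is factorial in codimension at most three is locally factorial. Hence the graded ring of $C$ is factorial.

Next we find the points with nontrivial stabilizer. They have $x=0$, so $y$ and $z$ are both zero or both nonzero. Among the weights of $u,y,z,a,b$, the only pairs with a common factor are $(y,z)$, $(z,a)$, $(z,b)$ and $(a,b)$. Their greatest common divisors are $\kappa$, $2$, $2$ and $4$. To check this, use $9\kappa-8\beta=1$ and $16\beta-3(6\kappa-1)=1$.

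If $yz\neq0$, it follows that $u=a=b=0$. If $y=z=0$, then $a^\beta+b^2=0$, and either $a=b=0$ or $u=0$. This leaves three points of $X$.
\begin{itemize}
\item The point where only $y,z$ are nonzero. Set $y=1$ and eliminate $z$ and $u$. We get the isolated quotient singularity $\frac1\kappa(1,8,4\beta)$.
\item The point where only $u$ is nonzero. Set $u=1$ and eliminate $x$ and $y$. We get the isolated quotient singularity $\frac1{6\kappa-1}(2\kappa,8,4\beta)$.
\item The point $p$ corresponding to $\Gamma$, with stabilizer $\mu_4$. Set $a=-1$ and eliminate $b$ by means of $G$. We get $\{xu+y^2+z^3=0\}/\mu_4$. Since
$$(1,\ 6\kappa-1,\ 3\kappa,\ 2\kappa)\equiv(1,1,3,2)\pmod4,$$
this point is of type $A_{1,2}/4$.
\end{itemize}

So $X$ has the stated singularities, and Lemma \ref{lem:wci} applies to it. Since $C$ is factorial and $\C^*$ acts freely in codimension one, the class group of $X$ is $\Z\cdot\cO(1)$. Adjunction gives
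$$-K_X=\cO(5\kappa+8-4\beta)=\cO(8m+9),\qquad \cO(1)^3=\frac1{4\kappa(6\kappa-1)}.$$

It remains to study the deformations. We claim that $y^2$ and $z^3$ are the only monomials of degree $6\kappa$ which are not divisible by $x$. Such a monomial cannot contain $u$, which has degree $6\kappa-1$. By parity it is then $y^2$, or of the form $z^ja^ib^l$. In the second case, reduction modulo $4$ gives $j=1$ or $j=3$. The case $j=1$ would require $\kappa=2i+\beta l$, which is impossible because $\kappa$ is odd and smaller than $\beta$. This proves the claim.

Consequently every polynomial of degree $6\kappa$ near $F$ has the form
$$x\big(c_1u+h(x,y,z,a,b)\big)+c_2y^2+c_3z^3,\qquad c_1c_2c_3\neq0.$$
A graded change of coordinates close to the identity turns it back into $F$. By Lemma \ref{lem:wci}, every small deformation of $X$ is therefore of the form $\{F=\widetilde G=0\}$, with $\widetilde G$ near $G$. The restriction of $\widetilde G$ to $\{x=u=y=z=0\}$ is $c_4a^\beta+c_5b^2$ with $c_4c_5\neq0$. The description of $p$ given above applies without change, so the deformed threefold has a point of type $A_{1,2}/4$. This completes the proof of Theorem \ref{thm:example}. \qed

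\begin{remark}\label{rem:sharp}
The same argument applies over the dual numbers, so $p$ is persistent. For $m=1$ we have $-K_X=\cO(17)$. The divisor $\frac12\{z=0\}\sim_\Q-K_X$ has $w_p=1$, and its support is smooth on a punctured neighborhood of $p$. The divisor $17\{x=0\}\sim-K_X$ has $w_p=51$, and its support is cuspidal along the curve $\{x=y=z=0\}$. So neither the strict inequality nor the normal crossing condition can be dropped from the criterion stated after Theorem \ref{thm:main}.
\end{remark}

\end{document}
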